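\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Entropy and total scalar curvature]{Extremals of the $W$ entropy and the $L^1$ conjecture for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed $n$ dimensional manifold whose scalar curvature $R$ and Perelman entropy are both at least $-\delta$. Lee, Naber and Neumayer bounded $R$ in $L^q$ for each $q<1$ when $\delta$ is small, and conjectured a bound in $L^1$. We prove the following. 1. The conjecture is false in every dimension $n\ge3$. 2. The average of $|R|^{1-A\delta}$ is small, while the average of $|R|^{1-a\delta}$ can be arbitrarily large, where $A=A(n)$ and $a$ are positive constants. 3. The total scalar curvature can tend to infinity even along metrics of almost nonnegative scalar curvature which converge uniformly to a flat metric.
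\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our aim is to disprove a conjecture of Lee, Naber and Neumayer on the total scalar curvature of manifolds with almost Euclidean entropy. We also find the estimate that holds in its place.

A lower bound on curvature often implies an upper bound in an integral sense. On surfaces this is the Gauss--Bonnet theorem. In all dimensions, Petrunin \cite{Pe} bounded the integral of the scalar curvature $R$ over unit balls in terms of a lower bound on sectional curvature. For noncollapsed balls with Ricci curvature bounded below, Jiang and Naber \cite{JN} obtained $L^q$ bounds for $q<1$. Lee, Naber and Neumayer \cite{LNN} assumed only that $R$ and Perelman's entropy are bounded below by $-\delta$. For fixed $q<1$ they proved that the average of $|R|^q$ is small once $\delta$ is small in terms of $q$. They conjectured an a priori $L^1$ bound in the same setting. To our knowledge the conjecture has remained open, and no example has shown any obstruction at or below $q=1$.

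The degenerating examples of \cite{LNN} and of Kazaras and Xu \cite{KX} shorten a curve. Ours stretch a Cantor set of dimension just below one. The main task is to bound their entropy from below, uniformly over all test functions and scales, with no uniform bound on curvature. For this we use the method by which Zhang \cite{Z} studied extremals of the Log Sobolev functional on noncompact manifolds. It works with the extremal alone. The extremal carries definite mass somewhere and decays away from that place, so it can be moved to a model space at a controlled cost. As in Lions' concentration compactness principle \cite{L}, splitting the mass is ruled out by a strict inequality. We carry this out without bounded geometry and show that the cost is linear in the size of the perturbation.

{\bf Basic assumptions.} Manifolds are smooth, closed and connected unless we say otherwise. We write $dg$ for the volume element, $|M|_g$ for the volume and $\fint$ for an average. The letters $c,C$ stand for positive constants, which depend only on $n$ in Section 2 and are absolute in Sections 3 and 4.

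\begin{definition}
The Log Sobolev functional and its best constant are
\[
L(v,g)=\int_M(4|\nabla v|^2+Rv^2-v^2\ln v^2)\,dg,\qquad \lambda(g)=\inf_{\|v\|_2=1}L(v,g).
\]
With $\lambda_n=\frac n2\ln(4\pi)+n$, the infimum of Perelman's $W$ entropy at scale $\tau$ is $\mu(g,\tau)=\lambda(\tau^{-1}g)-\lambda_n$. We put $\nu(g,\tau)=\inf_{0<\sigma\le\tau}\mu(g,\sigma)$.
\end{definition}

\begin{definition}
$\mathcal M(n,\delta)$ is the class of $n$ dimensional manifolds $(M,g)$ with $R\ge-\delta$ and $\nu(g,2)\ge-\delta$.
\end{definition}

Here is our main result.

\begin{theorem}\label{main}
(a). For $n\ge2$ there is $A=A(n)$ with the following property. For each $\e>0$ there is $\delta_0(n,\e)>0$ such that, if $0<\delta\le\delta_0$ and $(M,g)\in\mathcal M(n,\delta)$, then
\[
\fint_M|R|^{1-A\delta}\,dg\le\e .
\]

(b). There are absolute constants $a,\delta_1>0$ with the following property. For $n\ge3$ and $0<\delta\le\delta_1$ there are metrics $g_i$ on the torus $T^n$ such that $(T^n,g_i)\in\mathcal M(n,\delta)$ and
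\[
\fint_{T^n}|R_{g_i}|^{1-a\delta}\,dg_i\to\infty .
\]
In particular $\fint|R_{g_i}|\,dg_i\to\infty$.
\end{theorem}

{\it Remark.} Thus for $n\ge3$ the distance from the critical exponent to $1$ is comparable to $\delta$. For $n=2$ the conjecture is true, because $\int R\,dg$ is constant along the Ricci flow and (\ref{flow}) below applies at $t=1$. We make no claim about the $L^1$ question under a lower Ricci bound.

One may hope to recover an $L^1$ bound from a stronger notion of closeness to flat space. Pointwise lower bounds on $R$ pass to uniform limits, by Gromov \cite{G} and Bamler \cite{B}. Hamanaka \cite{H} proved limit theorems for the total scalar curvature under stronger convergence. Uniform convergence, however, is not enough.

\begin{theorem}\label{c0}
For every $n\ge3$ there are a flat torus $(T^n,g_0)$ and smooth metrics $g_i$ on it such that
\[
\|g_i-g_0\|_{C^0}\to0,\qquad R_{g_i}\ge-1/i,\qquad \int_{T^n}R_{g_i}\,dg_i\to\infty .
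\]
\end{theorem}

Sections 2 and 3 contain the proofs of parts (a) and (b) of Theorem \ref{main}. Section 4 proves Theorem \ref{c0}. The three sections are independent of one another.

\section{Proof of Theorem \ref{main} (a), the estimate}

As in \cite{LNN}, we run the Ricci flow $g(t)$ from $g$. Write $dg_t$ for its volume element, $\Box=\partial_t-\Delta$, $\Box^*=-\partial_t-\Delta+R$, and $K(x,t;y,s)$ for the heat kernel. We often use
\[
\frac d{dt}\int\varphi\psi\,dg_t=\int(\psi\,\Box\varphi-\varphi\,\Box^*\psi)\,dg_t .
\]
Put $Q=R+\delta$. Since $\Box R=2|Ric|^2$, we have $Q\ge0$ and $\Box Q\ge0$. Hence
\be\label{super}
\int K(x,t;y,s)Q(y,s)\,dg_s(y)\le Q(x,t),\qquad s<t .
\ee

We quote the following from \cite[Section 3]{LNN}, combined with Shi's derivative estimate \cite{S} and Perelman's noncollapsing theorem \cite{P}. For $0<\e\le1/8$ there is $\delta_0(n,\e)\le\e$ such that, if $\delta\le\delta_0$, the flow from any member of $\mathcal M(n,\delta)$ exists on $[0,1]$ and satisfies
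\be\label{flow}
|Rm|+|Ric|+Q\le\frac\e t,\qquad |\nabla Rm|\le\frac C{t^{3/2}},\qquad |B_{g(t)}(x,\sqrt t)|_{g(t)}\ge c\,t^{n/2}.
\ee

The three lemmas below are proved at time $1$. They use only (\ref{super}), (\ref{flow}), the inequality $\mu(g(0),1)\ge-\delta$, and the fact that $Q\ge0$ equals $R$ plus a constant in $[0,\delta]$. These properties are inherited by the rescaled flows $t_0^{-1}g(t_0\,\cdot)$, $0<t_0\le1$, with $Q$ rescaled like $R$.

Let $d$ be the distance of $g(1)$. Fix $x\in M$, put $\tau=1-s$, and write
\[
u(y,s)=K(x,1;y,s)=(4\pi\tau)^{-n/2}e^{-f}.
\]
The first lemma gives rough bounds on $u$ down to time $0$.

\begin{lemma}\label{kernel}
Let $0<s\le1/2$. Then $u(y,s)\le Ce^{-2n\,d(x,y)}$ for all $y$, and $u(y,s)\ge c\sqrt s$ if $d(x,y)\le1$.
\end{lemma}

\begin{proof}
The flow has bounded geometry on $[1/2,1]$. So the Gaussian bound $u(y,1/2)\le Ce^{-c\,d^2(x,y)}$ holds; see \cite[Section 5]{CTY}. Mollifying $d(x,\cdot)$ gives a smooth function $\phi$ with $|\phi-d(x,\cdot)|\le C$ and $|\nabla\phi|+|\nabla^2\phi|\le C$ with respect to $g(1)$. Since $|Ric|\le1/(8s)$, with respect to $g(s)$ we have $|\nabla\phi|\le Cs^{-1/8}$ and
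\[
\big|\partial_s|\nabla^2\phi|\big|\le\frac1{4s}|\nabla^2\phi|+C|\nabla Ric|\,|\nabla\phi| .
\]
Integration from $s$ to $1$ gives $|\nabla^2\phi|\le Cs^{-5/8}$. As $R\ge-1$, the function
\[
\exp\Big(-2n\phi+C\int_s^{1/2}\sigma^{-5/8}d\sigma\Big)
\]
is a supersolution of the conjugate heat equation for large $C$. The maximum principle yields the upper bound.

By \cite[Corollary 9.5]{P}, $f$ is at most the reduced distance from $(x,1)$. Take the curve which follows a minimizing $g(1)$ geodesic from $x$ to $y$ for $\tau\le1/2$ and then stays at $y$. Since $R\le1/s$, this gives $f(y,s)\le C+\frac12\ln(1/s)$, which is the lower bound.
\end{proof}

Next put
\[
S=Ric+\nabla^2f-\frac g{2\tau},\qquad p=-\big[\tau(2\Delta f-|\nabla f|^2+R)+f-n\big].
\]
For an extremal of the $W$ entropy, the Euler--Lagrange equation says that $p$ is constant, and then $S$ controls $R$ pointwise. The heat kernel is only an approximate extremal. The second lemma shows that the error is of order $\delta$.

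\begin{lemma}\label{approx}
For $s\le1/2$ we have $Q\le2\sqrt n\,|S|+2f_++2p+\delta$. Moreover
\[
\int_0^{1/2}\!\!\int|S|^2u\,dg_sds\le\delta,\qquad \int_0^{1/2}\!\!\int Q\,p\,u\,dg_sds\le\delta .
\]
\end{lemma}

\begin{proof}
By \cite[Proposition 9.1, Corollary 9.3]{P}, $p\ge0$ and $\Box^*(pu)=2\tau|S|^2u$. The definitions give
\[
\tau R=2\tau\,\mathrm{tr}\,S+f+p-\tau|\nabla f|^2,
\]
and the pointwise bound follows since $\tau\ge1/2$. The number $-\int pu\,dg_0$ is the $W$ entropy of $u(\cdot,0)$ at scale $1$, so it is at least $-\delta$. Therefore
\be\label{budget}
\int pu\,dg_{1/2}+\int_0^{1/2}\!\!\int2\tau|S|^2u\,dg_sds=\int pu\,dg_0\le\delta .
\ee
This proves the first integral bound.

Let $G$ solve $\Box G=Q$ with $G(\cdot,0)=0$. Since $\Box(sQ)\ge Q$, we have $0\le G\le sQ\le1$. Differentiating $\int Gpu\,dg_s$, we find
\[
\int_0^{1/2}\!\!\int Qpu\,dg_sds=\int Gpu\,dg_{1/2}+\int_0^{1/2}\!\!\int2\tau G|S|^2u\,dg_sds .
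\]
By (\ref{budget}) the right side is at most $\delta$.
\end{proof}

Let $Y\ge0$ be the solution of
\[
\Box Y=Q^2,\qquad Y(\cdot,0)=0 .
\]
It records the curvature at all earlier times. The third lemma is the main step.

\begin{lemma}\label{key}
If $\e\le\e(n)$, then for $0<t\le1$,
\[
\int QY\,dg_t\le\frac12\int Q^2dg_t+\frac{C_1\delta}t\int Q\,dg_t,\qquad C_1=4n+6 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Then $Y(x,1)=\int_0^1\int Q^2u\,dg_sds$. We split this integral at a time $s_0\le1/2$. By (\ref{super}) and (\ref{flow}),
\be\label{near}
\int_{s_0}^1\!\int Q^2u\,dg_sds\le\e\ln(1/s_0)\,Q(x,1).
\ee
For $s\le s_0$, multiply the pointwise bound of Lemma \ref{approx} by $Qu$, and use $2\sqrt n|S|Q\le\frac12Q^2+2n|S|^2$. Since $\int Qu\,dg_s\le1$, we get
\be\label{far}
\int_0^{s_0}\!\!\int Q^2u\,dg_sds\le C_1\delta+4\int_0^{s_0}\!\!\int Qf_+u\,dg_sds .
\ee

It remains to treat the last term. The upper bound of Lemma \ref{kernel} and the volume bound in (\ref{flow}) imply
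\[
f_+u\,(y,s)\le C\sqrt{u(y,s)}\le Ce^{-n\,d(x,y)}\le C\int_{d(z,y)\le1}e^{-n\,d(x,z)}dg_1(z).
\]
The lower bound of Lemma \ref{kernel}, with base point $z$, and (\ref{super}) imply
\[
\int_{d(y,z)\le1}Q(y,s)\,dg_s(y)\le Cs^{-1/2}Q(z,1).
\]
By Fubini's theorem, (\ref{near}) and (\ref{far}),
\[
Y(x,1)\le C_1\delta+\e\ln(1/s_0)\,Q(x,1)+C\sqrt{s_0}\int e^{-n\,d(x,z)}Q(z,1)\,dg_1(z).
\]
Volume comparison gives $\int e^{-n\,d(x,z)}dg_1(z)\le C$ for all $x$. Multiply the last inequality by $Q(x,1)$, integrate in $x$, and use $2Q(x,1)Q(z,1)\le Q(x,1)^2+Q(z,1)^2$. The result is
\[
\int QY\,dg_1\le C_1\delta\int Q\,dg_1+\big(\e\ln(1/s_0)+C\sqrt{s_0}\big)\int Q^2dg_1 .
\]
Choose first $s_0$ and then $\e(n)$ so that the bracket is at most $1/2$.
\end{proof}

{\bf Proof of Theorem \ref{main} (a).}

{\it Step 1.} We bound the total curvature along the flow. The use of $Y$ here is in the spirit of Khasminskii's lemma. Let $U=Q+2Y$ and $\kappa=2C_1\delta$. We may assume $\kappa\le1/4$. Since $\Box U\ge2Q^2$ and $R\le Q$, Lemma \ref{key} gives
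\[
\frac d{dt}\int U\,dg_t=\int(\Box U-RU)\,dg_t\ge\int(Q^2-2QY)\,dg_t\ge-\frac\kappa t\int U\,dg_t .
\]
Also $\Box(nQ+2\delta^2t)\ge2R^2+2\delta^2\ge Q^2$, so $Y\le nQ+2\delta^2t$. Hence $U(\cdot,1)\le C\e$. As $|M|_{g(1)}\le e^\delta|M|_g$, we obtain
\be\label{growth}
\int Q\,dg_t\le C\e\,t^{-\kappa}|M|_g,\qquad 0<t\le1 .
\ee

{\it Step 2.} We pass to the initial metric. Let $\Lambda\ge1$ and $t=1/\Lambda$. Solve $\Box^*m=0$ on $[0,t]$ with $m(\cdot,t)=e^{-\delta t}$. Then $0<m\le1$, because $R\ge-\delta$. Moreover
\[
\int Qm\,dg_0\le\int Q\,dg_t,\qquad
\int(1-m)\,dg_0=|M|_g-e^{-\delta t}|M|_{g(t)}=\int_0^te^{-\delta s}\!\int Q\,dg_sds .
\]
Since $\min(Q,\Lambda)\le Qm+\Lambda(1-m)$, (\ref{growth}) yields
\[
\fint\min(Q,\Lambda)\,dg\le C_2\e\,\Lambda^\kappa,\qquad \Lambda\ge1,
\]
with $C_2=C_2(n)$. For $\Lambda\le1$ the same average is therefore at most $\min(\Lambda,C_2\e)$. Take $q=1-2\kappa$ in the identity
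\[
Q^q=q(1-q)\int_0^\infty\min(Q,\Lambda)\Lambda^{q-2}d\Lambda .
\]
This gives $\fint Q^qdg\le(C_2\e)^q+2C_2\e$. Finally $|R|^q\le Q^q+\delta^q$, $\delta\le\e$ and $q\ge1/2$. Since $\e$ is arbitrarily small, part (a) follows with $A=4C_1$. \qed

\section{Proof of Theorem \ref{main} (b), the counterexample}

The construction is three dimensional. Let $T=\R^3/(10\Z)^3$, with its flat metric $g_0$. We identify functions on $T$ with periodic functions on $\R^3$. For $g=u^4g_0$ we have
\be\label{conf}
R=-8u^{-5}\Delta_0u,\qquad \int(8|\nabla v|^2+Rv^2)\,dg=8\int|\nabla(uv)|^2dg_0 .
\ee
The following informal example shows the mechanism. It is not used in the proof.

\medskip
{\it Example 3.1.} Let $\rho$ be the distance to a closed geodesic. Near the geodesic take $u=1+\eta\ln(1/\rho)$, smoothed at $\rho=\varrho$. Then $\int R\,dg=8\int|\nabla u|^2dg_0$ is about $\eta^2\ln(1/\varrho)$, which is unbounded. Yet on each ball $u$ is constant, on average, up to a relative error of order $\eta$. One therefore expects an entropy loss of order $\eta$ only. To turn the logarithm into a power of $\varrho$, we shall replace the geodesic by a Cantor set of dimension $1-\eta$.
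\medskip

We begin with the cut-off inequality of \cite[Lemma 2.4]{Z}. The term $m\ln m$ is discarded there. We keep it, since it replaces the pointwise estimates that require bounded geometry. By Rothaus \cite{R}, $\lambda(g)$ is attained on any closed manifold by a smooth positive $v$ with $\|v\|_2=1$, and
\be\label{EL}
4\Delta v-Rv+2v\ln v+\lambda(g)v=0 .
\ee
By homogeneity, every $\varphi$ with $\|\varphi\|_2^2=m$ satisfies
\be\label{homog}
L(\varphi,g)\ge m\lambda(g)-m\ln m .
\ee

\begin{lemma}\label{cut}
Let $v$ be such an extremal, let $0\le\zeta\le1$ be Lipschitz, and put $m=\int\zeta^2v^2dg$. Then
\[
m\ln(1/m)\le\int\big(4|\nabla\zeta|^2-\zeta^2\ln\zeta^2\big)v^2dg .
\]
\end{lemma}

\begin{proof}
Testing (\ref{EL}) with $\zeta^2v$ gives
\[
m\lambda(g)=L(\zeta v,g)-\int\big(4|\nabla\zeta|^2-\zeta^2\ln\zeta^2\big)v^2dg .
\]
Now apply (\ref{homog}) to $\zeta v$.
\end{proof}

Our conformal factors will satisfy
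\be\label{A1}
\fint_Bu\le(1+\eta)\inf_Bu\qquad\text{for every Euclidean ball }B\subset\R^3 .
\ee
The next lemma lists what this says about $w=\ln u$ and its averages $w_B$.

\begin{lemma}\label{bmo}
Assume (\ref{A1}). Let $B'\subset B$ be balls of radii $r'\le r$. Then
\[
\inf_Bw\ge w_B-\eta,\qquad |w_{B'}-w_B|\le C\eta\ln(2r/r'),\qquad \fint_Be^{c|w-w_B|/\eta}\le C .
\]
\end{lemma}

\begin{proof}
The first bound is Jensen's inequality. So the nonnegative function $w-\inf_Bw$ has average at most $\eta$ on $B$, and at most $8\eta$ on $B'$ if $r'\ge r/2$. A chain of nested balls gives the second bound. Also $\fint_B|w-w_B|\le2\eta$ for all $B$. The third bound is then the John--Nirenberg inequality \cite{JoN}.
\end{proof}

We can now estimate the entropy. We use the fact that $\mu(g,\tau)\to0$ as $\tau\to0$ for each fixed closed manifold \cite[Section 3.1]{P}, and we need it only for flat tori.

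\begin{proposition}\label{entropy}
There are absolute constants $\eta_0,C>0$ such that for $0<\eta\le\eta_0$ there is $\tau_0(\eta)>0$ with the following property. Suppose $u\ge1$ is smooth on $T$ and satisfies (\ref{A1}), and $g=u^4g_0$ has $R\ge-1$. Then $\nu(g,\tau_0)\ge-C\eta$.
\end{proposition}

\begin{proof}
Choose $\tau_0\le\eta$ with $\nu(g_0,\tau_0)\ge-\eta$. Fix $\tau\le\tau_0$ and put $\hat g=\tau^{-1}g$. We must show $\lambda(\hat g)\ge\lambda_3-C\eta$, so we may assume $\lambda(\hat g)\le\lambda_3$. Let $v$ be a positive extremal for $\hat g$, and let $\mathfrak m=v^2d\hat g$. This is a probability measure on $T$.

\medskip
{\it Step 1. The extremal has definite mass in a ball of unit size.} Call a Euclidean ball $B$ of radius $r$ {\it admissible} if $re^{2w_B}=\sqrt\tau$. By continuity every point is the center of an admissible ball. Since $w\ge0$, its radius is at most $\sqrt\tau\le1$.

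Suppose $B=B(x,r)$ and $B'=B(x',r')$ are admissible and $|x-x'|\le2r$. Both lie in $B(x,3\max(r,r'))$, so Lemma \ref{bmo} gives
\[
|\ln(r/r')|=2|w_B-w_{B'}|\le C\eta\,(1+|\ln(r/r')|).
\]
Thus $r'\ge r/2$ if $\eta_0$ is small. Consequently $2B$ is covered by at most $C$ admissible balls.

Fix an admissible ball $B=B(x,r)$ whose mass is at least half the supremum of the masses of all admissible balls. Then $\mathfrak m(2B)\le C\mathfrak m(B)$. Let $\zeta$ equal $1$ on $B$ and $0$ outside $2B$, with Euclidean gradient at most $1/r$. By Lemma \ref{bmo}, $|\nabla\zeta|_{\hat g}\le\sqrt\tau\,e^{-2w}/r\le C$. The number $m$ in Lemma \ref{cut} lies between $\mathfrak m(B)$ and $\mathfrak m(2B)$, and that lemma gives $m\ln(1/m)\le C\mathfrak m(2B)\le Cm$. Hence
\be\label{mass}
\mathfrak m(2B)\ge m\ge c .
\ee

{\it Step 2. The extremal decays away from this ball.} Put
\[
h=r^{-2}g_0,\qquad \hat w=w-w_B,\qquad \hat u=e^{\hat w}.
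\]
Admissibility means that $\hat g=\hat u^4h$. For $j\ge1$ let $B_j\subset T$ be the $h$ ball of radius $2^j$ about $x$. It is the projection of $2^jB$. Put $T_j=\mathfrak m(T\setminus B_j)$. By (\ref{mass}), $T_1\le1-c$.

Let $\zeta$ equal $0$ on $B_j$ and $1$ outside $B_{j+1}$, with $|\nabla\zeta|_h\le2^{-j}$. By Lemma \ref{bmo}, $\hat w\ge-C\eta j$ on $B_{j+1}$. So $|\nabla\zeta|_{\hat g}\le C$ if $\eta_0$ is small. Now $T_{j+1}\le m\le T_j$, and the integrand in Lemma \ref{cut} vanishes outside $B_{j+1}\setminus B_j$. As long as $T_j>0$, we get $T_{j+1}\ln(1/T_j)\le C(T_j-T_{j+1})$, that is,
\[
T_{j+1}\le\frac{T_j}{1+C^{-1}\ln(1/T_j)} .
\]
So $T_j$ decays geometrically at an absolute rate. After an absolute number of steps the denominator therefore exceeds $2^6$. Hence
\be\label{tail}
T_j\le C\,2^{-6j}.
\ee

{\it Step 3. The energy is bounded.} Let $V=\hat uv$ and $E=\int|\nabla V|_h^2dh$. By the conformal identity (\ref{conf}) for $h$, and since $R_{\hat g}\ge-\tau$,
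\be\label{energy}
\int(4|\nabla v|^2+R_{\hat g}v^2)\,d\hat g=4E+\frac12\int R_{\hat g}v^2d\hat g\ge4E-\tau .
\ee
The Sobolev inequality of $(T,g_0)$, rescaled to $h$, reads
\[
\|V\|_{L^6(h)}^2\le C\Big(E+r^2\int V^2dh\Big).
\]
As $u\ge1$, we have $\hat u^{-4}\le\tau/r^2$, so $r^2\int V^2dh=r^2\int\hat u^{-4}d\mathfrak m\le1$. Jensen's inequality then gives
\[
\int v^2\ln v^2d\hat g\le\frac12\ln\int v^6d\hat g=\frac12\ln\int V^6dh\le\frac32\ln\big(C(E+1)\big).
\]
Since $L(v,\hat g)\le\lambda_3$, this and (\ref{energy}) imply $E\le C$ and $\|V\|_{L^6(h)}\le C$.

\medskip
{\it Step 4. The extremal is moved to the flat torus.} Let $\Xi=|\hat w|e^{6|\hat w|}$. For any fixed $c'>0$, we have $\Xi^6\le C(c')\eta^6e^{c'|\hat w|/\eta}$ once $\eta\le c'/72$. If $c'$ is a small absolute constant, Lemma \ref{bmo} bounds the average of $e^{c'|\hat w|/\eta}$ over $2^jB$ by $C2^j$. Therefore
\be\label{Xi}
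\|\Xi\|_{L^2(B_j,h)}+\|\Xi\|_{L^6(B_j,h)}\le C\eta\,2^{2j}.
\ee
Observe that $v^2d\hat g=\hat u^4V^2dh$ and $\ln v^2=\ln V^2-2\hat w$. Also $|\hat u^4-1|\le4|\hat w|e^{4|\hat w|}$ and $V^2(1+|\ln V^2|)\le C(V+V^3)$. It follows that
\[
\Big|1-\int V^2dh\Big|+\Big|\int v^2\ln v^2d\hat g-\int V^2\ln V^2dh\Big|\le C\int\Xi\,(\hat u^2V)(1+V^2)\,dh .
\]
On $B_{j+1}\setminus B_j$ the $L^2(h)$ norm of $\hat u^2V$ is at most $T_j^{1/2}$. By H\"older's inequality, Step 3, (\ref{tail}) and (\ref{Xi}), this annulus contributes at most
\[
CT_j^{1/2}\big(\|\Xi\|_{L^2(B_{j+1})}+\|\Xi\|_{L^6(B_{j+1})}\|V\|_{L^6}^2\big)\le C\eta\,2^{-j}.
\]
The ball $B_1$ contributes at most $C\eta$ in the same way. So the right side above is at most $C\eta$.

Put $m=\int V^2dh$, so that $|m-1|\le C\eta$. By (\ref{energy}) and (\ref{homog}),
\[
\lambda(\hat g)=L(v,\hat g)\ge L(V,h)-C\eta\ge m\lambda(h)-m\ln m-C\eta .
\]
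Since $r^2\le\tau_0$, we have $\lambda(h)=\lambda_3+\mu(g_0,r^2)\ge\lambda_3-\eta$. Hence $\lambda(\hat g)\ge\lambda_3-C\eta$.
\end{proof}

{\bf Proof of Theorem \ref{main} (b).}

{\it Step 1. The Cantor set and its potential.} Let $0<\eta\le1/2$ and $\theta=2^{-1/(1-\eta)}$. Let $\mathcal C\subset[0,1]\times\{0\}\subset\R^3$ be the symmetric Cantor set whose $k$-th stage has $2^k$ intervals of length $\theta^k$. Let $\sigma$ be the probability measure on $\mathcal C$ giving each of these intervals mass $2^{-k}=\theta^{k(1-\eta)}$.

Suppose $\theta^k\le s<\theta^{k-1}$. A closed ball of radius $s$ meets at most three intervals of stage $k-1$. If its center is in $\mathcal C$, it contains an interval of stage $k$. Hence
\be\label{ahlfors}
\begin{aligned}
\sigma(B(z,s))&\le6s^{1-\eta}&&\text{for }z\in\R^3,\ s>0,\\
\sigma(B(y,s))&\ge\tfrac12s^{1-\eta}&&\text{for }y\in\mathcal C,\ s\le1 .
\end{aligned}
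\ee

Let $\Gamma(x)=\xi(|x|)/|x|$, where $0\le\xi\le1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
u=1+\eta\,\Gamma*\sigma .
\]
The function $u-1$ is supported in $B(0,3)$, and we extend $u$ periodically. We claim that
\be\label{lower}
u(x)\ge\tfrac18\rho^{-\eta}\qquad\text{whenever }\operatorname{dist}(x,\mathcal C)\le2\rho .
\ee
This is clear for $\rho\ge1/4$. Otherwise (\ref{ahlfors}) gives $\sigma(B(x,s))\ge\frac14s^{1-\eta}$ for $4\rho\le s\le1$. So
\[
\eta\,\Gamma*\sigma(x)\ge\eta\int_0^1\sigma(B(x,s))\frac{ds}{s^2}\ge\frac14\big((4\rho)^{-\eta}-1\big),
\]
which proves (\ref{lower}).

\medskip
{\it Step 2. The function $u$ satisfies (\ref{A1}) with $C\eta$ in place of $\eta$.} Let $B=B(z,r)$. If $r>1$, then $\fint_Bu\le1+C\eta$ and $u\ge1$, so there is nothing more to prove. If $r\le1$, then $B$ meets at most one translate of $B(0,3)$, which we may take to be $B(0,3)$ itself. Put $\rho=\max(r,\operatorname{dist}(z,\mathcal C))$. For $x\in B$ and $y\in\mathcal C$,
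\[
\fint_B\Gamma(\cdot-y)-\Gamma(x-y)\le\frac{Cr}{(r+|z-y|)^2}\le\frac{C\rho}{(\rho+|z-y|)^2}.
\]
The first inequality follows from $|\nabla\Gamma(x)|\le C|x|^{-2}$ if $|z-y|\ge2r$, and from $\fint_B\Gamma(\cdot-y)\le C/r$ otherwise. Integrate against $\sigma$ over dyadic annuli about $z$. By (\ref{ahlfors}) and (\ref{lower}),
\[
\fint_Bu-u(x)\le C\eta\sum_{j\ge0}\frac{(2^j\rho)^{1-\eta}}{4^j\rho}\le C\eta\rho^{-\eta}\le C\eta\,u(x).
\]

{\it Step 3. Smoothing.} Let $u_\varrho$ and $\sigma_\varrho$ be the convolutions of $u$ and $\sigma$ with a standard mollifier of radius $\varrho\le1/2$. Put $g_\varrho=u_\varrho^4g_0$. Condition (\ref{A1}) is preserved by averaging translates, so Step 2 applies to $u_\varrho$. Since $\inf u_\varrho=1$, Lemma \ref{bmo} on a ball containing a fundamental domain gives $|T|_{g_\varrho}=\int u_\varrho^6\,dg_0\le C$ for small $\eta$.

The distribution $-\Delta_0\Gamma$ is $4\pi$ times the Dirac mass plus a bounded function. So $|\Delta_0u_\varrho+4\pi\eta\sigma_\varrho|\le C\eta$, and (\ref{conf}) yields
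\[
-C\eta\le R_{g_\varrho}\le C\varrho^{-3}.
\]
For small $\eta$, Proposition \ref{entropy} now gives
\be\label{nu}
\nu(g_\varrho,\tau_1)\ge-C_3\eta,
\ee
where $C_3$ is absolute and $\tau_1>0$ depends on $\eta$ but not on $\varrho$.

On the support of $\sigma_\varrho$ we have $u_\varrho\ge\frac18\varrho^{-\eta}$ by (\ref{lower}). Hence
\[
\int R_{g_\varrho}dg_\varrho=-8\int u_\varrho\Delta_0u_\varrho\,dg_0\ge c\eta\varrho^{-\eta}-C .
\]
With $q=1-\eta/4$ we conclude that, as $\varrho\to0$,
\be\label{blow}
\fint|R_{g_\varrho}|^qdg_\varrho\ge c\,\varrho^{3\eta/4}\big(c\eta\varrho^{-\eta}-C\big)\to\infty .
\ee

{\it Step 4. Products and scaling.} Take $\eta=\delta/(2C_3)$, with $\delta\le\delta_1$ small. For $n>3$ fix a flat torus $(T^{n-3},g')$. Decrease $\tau_1$ so that $\tau_1\le\delta$ and $\nu(g',\tau_1)\ge-\delta/2$. We have the usual product inequality
\[
\mu(g_\varrho\oplus g',\tau)\ge\mu(g_\varrho,\tau)+\mu(g',\tau).
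\]
To see it, apply (\ref{homog}) to $v(\cdot,y)$ for each $y$, and then to $\bar v(y)=\|v(\cdot,y)\|_2$, using $|\nabla\bar v|\le\|\nabla_yv\|_2$.

By (\ref{nu}), the metrics $(2/\tau_1)(g_\varrho\oplus g')$ belong to $\mathcal M(n,\delta)$. For $n=3$ we omit $g'$. The scaling factor does not depend on $\varrho$. So (\ref{blow}) proves part (b) with $a=1/(8C_3)$. The last assertion follows from H\"older's inequality. \qed

\section{Total scalar curvature under uniform convergence}

In this section we prove Theorem \ref{c0}. We stretch a closed curve which carries a small cone angle. The ansatz is the one used in \cite{KX} to shorten a curve, run in the opposite direction. We then hide the extra length by coiling the curve at many separated scales, in the manner of Nash's spirals \cite{N} and of snowflake embeddings \cite{DT}.

Write $g\sim_\e g'$ if $e^{-\e}g'\le g\le e^\e g'$. On $\R^2\times\R/\Z$ put $h_\ell=|dx|^2+\ell^2dz^2$. Throughout, $\beta>0$ is smaller than a suitable absolute constant. The next lemma performs one coiling.

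\begin{lemma}\label{helix}
Let $\ell\ge1$, $0<b\le1$ and $\ell'=\ell\sqrt{1+\beta^2}$. There is a diffeomorphism $F$ of $\R^2\times\R/\Z$, equal to the identity for $|x|\ge b$, such that
\[
F^*h_\ell\sim_{C\beta|x|/b}h_{\ell'}\qquad\text{for }|x|\le b .
\]
\end{lemma}

\begin{proof}
Use the coordinate $t=\ell z$, in which $h_\ell$ is Euclidean. Choose $k\in[2\pi/b,4\pi/b]$ with $k\ell\in2\pi\Z$, and let
\[
\gamma(t)=(\beta k^{-1}\cos kt,\ \beta k^{-1}\sin kt,\ t).
\]
Let $O(t)$ be the rotation about $e_3\times\gamma'(t)$ which takes $e_3$ to $\gamma'(t)/\sqrt{1+\beta^2}$. It is $\ell$-periodic, with $|O-I|\le C\beta$ and $|O'|\le C\beta/b$. Take a fixed cut-off function $\xi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and define
\[
F(x,t)=(x,t)+\xi(|x|/b)\big[\gamma(t)-(0,t)+(O(t)-I)(x,0)\big].
\]
Then $|DF-I|\le C\beta$. So $F$ is a diffeomorphism, and the estimate holds for $b/2\le|x|\le b$. For $|x|\le b/2$ we have $F=\gamma(t)+O(t)(x,0)$. The columns of $DF$ are then $Oe_1$, $Oe_2$ and $\sqrt{1+\beta^2}\,Oe_3+O'(x,0)$, which gives the estimate there.
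\end{proof}

{\bf Proof of Theorem \ref{c0}.} By taking products with a flat torus, we may assume $n=3$. Our manifold is $\R^2/(4\Z)^2\times\R/\Z$, with flat metric $h_1$. All changes take place in $\{|x|\le1\}$.

\medskip
{\it Step 1. Stretching the axis.} Let $s=\ln(1/|x|)$, and let a dot denote $d/ds$. For functions $\alpha(s),\omega(s)$ consider
\[
g=e^{2\alpha-2\omega}|dx|^2+e^{2\omega}dz^2 .
\]
With $\vartheta$ the polar angle, the formula for warped products gives
\be\label{Rwarp}
R=-2e^{2\omega-2\alpha+2s}(\ddot\alpha+\dot\omega^2),\qquad R\,dg=-2e^\omega(\ddot\alpha+\dot\omega^2)\,ds\,d\vartheta\,dz .
\ee

Fix an integer $J\ge2$. Put $\ell_j=(1+\beta^2)^{j/2}$ and $N=\ln\ell_J$. Let $0<\e\le\min(\beta,\beta/(2N))$ be a number to be chosen in Step 2. Take a smooth $\omega$ with $0\le\dot\omega\le\e$, equal to $0$ for $s\le1$ and to $N$ for $s\ge s_1$, where $s_1$ is large. Then
\[
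\beta':=\beta-\int\dot\omega^2ds\ge\beta-\e N\ge\beta/2 .
\]
Let $\chi$ be a fixed smooth nondecreasing function, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Define $\alpha$ by $\alpha=0$ for $s\le0$ and
\[
\dot\alpha(s)=\beta\chi(s)-\int_{-\infty}^s\dot\omega^2-\beta'\chi(s-s_1).
\]
Then $0\le\dot\alpha\le\beta$. Both $\alpha$ and $\omega$ are constant near the axis and vanish for $|x|\ge1$. So $g$ is a smooth metric on the torus. Since $\ddot\alpha+\dot\omega^2=\beta\dot\chi(s)-\beta'\dot\chi(s-s_1)$, (\ref{Rwarp}) shows that
\be\label{total}
R\ge-C\beta,\qquad \int R\,dg=4\pi(\beta'e^N-\beta).
\ee

{\it Step 2. Coiling.} We first replace $x$ by $e^{\alpha-\omega}x$. The new radius $\rho$ satisfies
\[
\frac{d\ln\rho}{d\ln|x|}=1-\dot\alpha+\dot\omega\in[1-\beta,1+\beta].
\]
So this is a diffeomorphism, equal to the identity for $|x|\ge1$. In the new coordinates, which we again call $x$,
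\[
g=(1-\dot\alpha+\dot\omega)^{-2}d\rho^2+\rho^2d\vartheta^2+e^{2\omega}dz^2\sim_{C\beta}|dx|^2+e^{2\omega}dz^2,\qquad \Big|\frac{d\omega}{d\ln\rho}\Big|\le2\e .
\]
Choose radii $1=b_1>b_2>\dots>b_J$ with $e^\omega=\ell_{j-1}$ at $\rho=b_j$, and put $b_{J+1}=0$. We now fix $\e$ so small, in terms of $\beta$ and $J$, that $b_{j+1}/b_j\le1/J$ for all $j$.

Let $F_j$ be given by Lemma \ref{helix} with $\ell=\ell_{j-1}$ and $b=b_j$. Put $F=F_1\circ\dots\circ F_J$. Each $F_j$ maps $\{|x|<b_j\}$ onto itself. Consider a point with $b_{j+1}\le|x|<b_j$. The maps $F_i$ with $i>j$ are the identity to first order there. For $i<j$, the map $F_i$ is evaluated at a point of $\{|x|<b_{i+1}\}$. Lemma \ref{helix} therefore gives $F^*h_1\sim_{\e'}h_{\ell_j}$ at our point, where
\[
\e'=C\beta\Big(1+\sum_{i<j}b_{i+1}/b_i\Big)\le2C\beta .
\]
At the same point $\ell_{j-1}\le e^\omega\le\ell_j$. Hence $F^*h_1\sim_{C\beta}g$ everywhere, with $C$ independent of $J$.

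The metric $(F^{-1})^*g$ thus satisfies $(F^{-1})^*g\sim_{C\beta}h_1$ and (\ref{total}). Let $\beta\to0$, and for each $\beta$ choose $J$ so large that $\beta e^N\ge1/\beta$. This proves the theorem. \qed

\end{document}
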